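\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{hypB}{Hypotheses (B)}
\newtheorem*{hypC}{Hypotheses (C)}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Pp}{\mathcal{P}_p(\R^d)}
\newcommand{\Cz}{C^0(\R^d,\R^d)}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Mp}{\mathcal{M}_p}
\newcommand{\Tp}{\mathcal{T}_p}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\Graph}{\mathrm{Graph}}
\newcommand{\Div}{\mathrm{div}}
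\newcommand{\co}{\overline{\mathrm{co}}\,}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\Liminf}{Liminf}

\begin{document}

\title[Viability without Lipschitz regularity]{A characterisation of viability in Wasserstein spaces without Lipschitz regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterise the closed-valued constraint maps that are viable for an upper semicontinuous continuity inclusion in the $p$-Wasserstein space, for every $p\in[1,+\infty)$. No Lipschitz regularity is asked of the velocities, and no compactness or proximality of the constraints. When the fields are continuous in space, we show that the integral tangency condition of Bonnet-Weill, Dom\'inguez Corella and Frankowska is necessary as well as sufficient. For jointly measurable dynamics, it is equivalent to pointwise tangency and to its convexification, even when $p=1$. These facts rest on a theorem for Borel fields, in which viability is characterised by weak tangents and by a Hamiltonian inequality on normals.
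\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A time-dependent constraint is \emph{viable} for a differential inclusion if each of its points is the origin of a trajectory that never leaves it. In Euclidean spaces, this property has infinitesimal characterisations for right-hand sides that are only measurable in time and upper semicontinuous in the state \cite{Bo,FP,FPR}, and it has been known since \cite{GSU} that the tangent cones involved can be convexified. The theory is less complete in spaces of probability measures. For mean-field control systems, viability was characterised on the torus by tangent distributions in \cite{Av18} and by normal distributions in \cite{AMQ}, and in the $2$-Wasserstein space by a viscosity inequality for the distance function in \cite{CMQ}, all in a Cauchy--Lipschitz setting. For the existence of unconstrained solutions to upper semicontinuous mean-field inclusions, see \cite{Av26} and the references therein.

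\medskip

This article concerns the \emph{continuity inclusions} of Bonnet and Frankowska \cite{BF21},
\begin{equation}\label{eq:CI}
\partial_t\mu(t)\in-\Div_x\big(V(t,\mu(t))\,\mu(t)\big),
\end{equation}
where $V:[0,T]\times\Pp\rightrightarrows\Cz$ has convex images made of sublinear fields, subject to a constraint $\mu(t)\in\Q(t)$. Two earlier works are closest to ours. In \cite{BF24}, Bonnet-Weill and Frankowska characterise viability when $p>1$, the dynamics is Lipschitz in the space and measure variables, and the sets $\Q(t)$ meet closed balls in compact sets. They allow convexified tangent cones when $\Q$ is absolutely continuous from both sides. In \cite{BDF}, Bonnet-Weill, Dom\'inguez Corella and Frankowska treat $p=1$, for fields that are Lipschitz in space and sets $\Q(t)$ that are proximal, meaning that nearest points exist. Denote by $D\Q(\tau|\nu)$ the graphical derivative of $\Q$. If $V$ is Lipschitz in the measure variable and $\Q$ is absolutely continuous, \cite[Theorem 3.1]{BDF} states that viability is equivalent to
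\begin{equation}\label{eq:Pointwise}
D\Q(\tau|\nu)\cap V(\tau,\nu)\neq\emptyset
\end{equation}
for almost every $\tau$ and all $\nu\in\Q(\tau)$. If $V$ is upper semicontinuous and $\Q$ is left absolutely continuous, their main result \cite[Theorem 4.2]{BDF} states that viability follows from
\begin{equation}\label{eq:Integral}
D\Q(\tau|\nu)\cap\Liminf_{h\to0^+}\frac1h\int_\tau^{\tau+h}V\big(s,\B(\nu,r)\big)\dd s\neq\emptyset\qquad\text{for each }r>0.
\end{equation}

Three questions are left open in \cite{BDF}. The first is whether \eqref{eq:Integral} is necessary, and whether it is equivalent to \eqref{eq:Pointwise} for Carath\'eodory dynamics (Remark 4.3 there). The second is whether Lipschitz regularity in space can be weakened to continuity or less (closing remark of Section 4 there). The third is whether tangent directions can be convexified when $p=1$, although $W_1$ lacks the superdifferentiability used in \cite{BF24}. We answer all three.

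\subsection*{Main contributions}

Our two theorems hold for every $p\in[1,+\infty)$ and every map $\Q$ with nonempty closed images. Left absolute continuity of $\Q$, which is known to be necessary \cite{BDF,BF24}, is part of the characterisation.

\subsubsection*{Viability in the case of Borel fields}

We first let the admissible velocities at $(t,\mu)$ form a closed convex set $\V(t,\mu)\subseteq L^p(\R^d,\R^d;\mu)$ of sublinear fields, whose support function is jointly measurable and upper semicontinuous in $\mu$. This covers Filippov-type regularisations of discontinuous fields. Theorem \ref{thm:Borel} shows that $\Q$ is viable if and only if it is left absolutely continuous and
\[
a+\inf_{v\in\V(\tau,\nu)}\int_{\R^d}\langle\nabla\phi,v\rangle\dd\nu\le0
\]
for almost every $\tau$, all $\nu\in\Q(\tau)$ and every normal $(a,\phi)$ to the graph of $\Q$ at $(\tau,\nu)$. It also gives an equivalent condition in terms of weak tangents.

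\subsubsection*{Viability in the case of continuous fields}

We then return to \eqref{eq:CI} under the hypotheses of \cite[Theorem 4.2]{BDF}, with proximality removed and the Lipschitz bound replaced by the compactness of each set $V(t,\mu)$. Theorem \ref{thm:Cont} shows that a left absolutely continuous map $\Q$ is viable \emph{if and only if} \eqref{eq:Integral} holds. When $V$ is jointly measurable, for instance Carath\'eodory, this is further equivalent to \eqref{eq:Pointwise} and to
\[
\big(\{1\}\times V(\tau,\nu)\big)\cap\co T_{\Graph(\Q)}(\tau,\nu)\neq\emptyset .
\]
Without joint measurability, these last equivalences can fail, but they hold once $V$ is replaced by an explicit submap $V^\circ$. The theorem contains both viability theorems of \cite{BDF}.

The proofs in \cite{BDF,BF24} estimate the Wasserstein distance between two flows, which is what calls for Lipschitz fields. We instead observe measures through finitely many test functions, and use a value function on $\R^{n+1}$ to build curves of observations that nearly obey the dynamics and the constraint. Several ingredients have precedents. Describing a curve of measures by countably many test functions is a device we take from \cite{AT}. Mollifying a subsolution of a convex Hamilton--Jacobi equation is classical in the duality theory of optimal control \cite{FV,Vi}. Our substitute for proximality, Lemma \ref{lem:VP}, is a variational principle in the spirit of \cite{BP}, see \cite{BEZ,Be} for others in Wasserstein spaces. Its useful feature is that one linear perturbation serves almost all times. Finally, passing to a better behaved submap with the same solutions is an idea from \cite{JK,Rz}.

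\medskip

Section \ref{sec:Prelim} gathers notation and background material. Borel fields are treated in Section \ref{sec:Borel} and continuous ones in Section \ref{sec:Cont}. Two appendices show that neither $V^\circ$ nor the weak tangents can be dispensed with.

\section{Preliminaries}\label{sec:Prelim}

We fix $T>0$ and $p\in[1,+\infty)$. Measurability and negligible sets in time refer to the Lebesgue measure.

\subsection{Function spaces and measurability}

\subsubsection*{Continuous vector fields}

The seminorms $\|v\|_R:=\max_{|x|\le R}|v(x)|$, $R\in\N$, make $\Cz$ a separable Fr\'echet space, on which we fix a compatible metric $\mathsf d_{cc}$. For a nonempty set $K\subseteq\Cz$, let $\mathsf d_R(v;K):=\inf_{w\in K}\|v-w\|_R$. This function of $v$ is continuous, and it is convex if $K$ is. By a diagonal argument, when $K$ is compact,
\begin{equation}\label{eq:Extract}
\mathsf d_R(w_n;K)\to0\ \text{ for all }R\quad\Longrightarrow\quad\text{a subsequence of $(w_n)$ converges to a point of $K$}.
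\end{equation}
A measurable map $v:I\to\Cz$ on an interval is \emph{integrable} if $\int_I\|v(t)\|_R\dd t<+\infty$ for all $R$. Its integral is taken pointwise in $x$, and is a Bochner integral over each ball. We also fix a sequence $(\xi_k)$ that is dense in $C^0_c(\R^d,\R^d)$ for the supremum norm. It is then dense in $L^1(\R^d,\R^d;\kappa)$ for every finite Borel measure $\kappa$.

\subsubsection*{Joint measurability}

Let $X$ be a Polish space. A set or a function on $[0,T]\times X$ is \emph{jointly measurable} if it is measurable for the product of the Lebesgue and Borel $\sigma$-algebras. This is the case for real functions that are measurable in $t$ and continuous in $x$. The next statement is \cite[Theorems III.22 and III.23]{CV}.

\begin{theorem}[Measurable projection and selection]\label{thm:Selection}
If $G\subseteq[0,T]\times X$ is jointly measurable, its projection $A$ onto $[0,T]$ is measurable. Moreover, there are measurable maps $x_k:A\to X$ such that $\{x_k(t)\}_{k\in\N}$ is a dense subset of $\{x:(t,x)\in G\}$ for each $t\in A$.
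\end{theorem}

In particular, the infimum and supremum in $x$ of a jointly measurable extended real function are measurable in $t$.

\subsection{Wasserstein spaces and test functions}

We write $\Mp(\mu):=(\int|x|^p\dd\mu)^{1/p}$, and $(\Pp,W_p)$ for the Polish space of probability measures with $\Mp(\mu)<+\infty$. Closed balls are denoted by $\B(\nu,r)$ and the distance to a set by $W_p(\mu;\cdot)$. We fix a countable base $(O_i)$ of $\Pp$ made of nonempty bounded open sets, and abbreviate
\[
L^p_\mu:=L^p(\R^d,\R^d;\mu),\qquad\mu[\phi]:=\int\phi\dd\mu,\qquad\langle\xi,v\rangle_\mu:=\int\langle\xi,v\rangle\dd\mu .
\]
We recall three facts from \cite[Chapters 5 and 7]{AGS}. A subset of $\Pp$ is relatively compact if and only if its $p$-moments are uniformly integrable. The map $\mu\mapsto\mu[\phi]$ is continuous if $\phi$ is continuous and $|\phi|\le C(1+|x|^p)$. Lastly, $W_p(\xi_\sharp\mu,\xi'_\sharp\mu)\le\|\xi-\xi'\|_{L^p_\mu}$.

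\subsubsection*{Test functions}

Let $\omega(x):=(1+|x|^2)^{1/2}$ and
\[
\Tp:=\Big\{\phi\in C^\infty(\R^d)\ :\ \|\phi\|_*:=\sup\omega^{1-p}|\nabla\phi|<+\infty\Big\}.
\]
For $\phi\in\Tp$ we have $|\phi(x)-\phi(y)|\le\|\phi\|_*\max\{\omega(x),\omega(y)\}^{p-1}|x-y|$. Integrating against an optimal plan and using H\"older's inequality gives
\begin{equation}\label{eq:TestLip}
\big|\mu[\phi]-\nu[\phi]\big|\le\|\phi\|_*\big(\mu[\omega^p]+\nu[\omega^p]\big)^{1-1/p}\,W_p(\mu,\nu).
\end{equation}
Fix a smooth nondecreasing function $\chi$ equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,+\infty)$. Define the \emph{tail functions} $\psi_j:=\omega^p\chi(2^{-j}\omega)$ for $j\ge0$. They decrease to $0$, starting from $\psi_0=\omega^p$. Moreover, $\psi_j=\omega^p$ on $\{\omega\ge2^j\}$, while $\psi_{j+1}$ and its gradient vanish outside that set. With $c_0:=p+\sup\chi'$, we thus have
\begin{equation}\label{eq:Tail}
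\|\psi_j\|_*\le c_0\qquad\text{and}\qquad\omega|\nabla\psi_{j+1}|\le c_0\psi_j .
\end{equation}
Finally, fix a sequence $(\phi_k)_{k\ge0}\subseteq\Tp$ such that $\phi_{2j}=\psi_j$, and such that the functions $\phi_{2j+1}$ form a dense subset of $C^\infty_c(\R^d)$ for the norm $\sup|\phi|+\sup|\nabla\phi|$.

\begin{lemma}[Convergence through test functions]\label{lem:Conv}
Let $(\mu_n)\subseteq\Pp$.
\begin{itemize}
\item[$(a)$] If $\inf_j\limsup_n\mu_n[\psi_j]=0$, then $(\mu_n)$ is relatively compact.
\item[$(b)$] If $\mu_n[\phi_k]\to y_k\in\R$ for every $k$, and $y_{2j}\to0$ as $j\to+\infty$, then there is a unique $\mu\in\Pp$ with $\mu[\phi_k]=y_k$ for all $k$, and $W_p(\mu_n,\mu)\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $|x|^p\le\psi_j(x)$ when $|x|\ge2^j$, the assumption in $(a)$ makes the $p$-moments uniformly integrable. In $(b)$, the sequence is relatively compact by $(a)$, and each cluster point satisfies $\mu[\phi_k]=y_k$ for all $k$. The identities with odd $k$ determine $\mu$.
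\end{proof}

\subsection{Set-valued analysis}

\subsubsection*{Multifunctions with values in $\Cz$}

A map $F:\Pp\rightrightarrows\Cz$ with nonempty compact images is \emph{upper semicontinuous} if $\sup_{v\in F(\mu')}\mathsf d_R(v;F(\mu))\to0$ as $\mu'\to\mu$, for all $\mu$ and $R$. Its graph is then closed. A map $F:[0,T]\rightrightarrows\Cz$ is \emph{measurable} if $\{t:F(t)\cap U\ne\emptyset\}$ is measurable for all open sets $U$. If its images are nonempty and closed, it then has a measurable selection \cite[Theorem 8.1.3]{AF}. The \emph{Aumann integral} of a multifunction is the set of integrals of its integrable selections. For sets $A_h\subseteq\Cz$, the lower limit $\Liminf_{h\to0^+}A_h$ is the closed set of those $w$ whose $\mathsf d_{cc}$-distance to $A_h$ tends to $0$.

\subsubsection*{Left absolutely continuous constraints}

Throughout the paper, $\Q:[0,T]\rightrightarrows\Pp$ has nonempty closed images. It is \emph{left absolutely continuous} if for every bounded set $B\subseteq\Pp$ there is $m_B\in L^1([0,T],\R_+)$ such that
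\begin{equation}\label{eq:LAC}
W_p(\nu;\Q(t))\le\int_s^tm_B(\sigma)\dd\sigma\qquad\text{for all }s\le t\text{ and }\nu\in\Q(s)\cap B.
\end{equation}
Taking $s=0$, we see that some bounded set then meets every $\Q(t)$.

We call a function $f:[\tau,T]\times\Pp\to\R_+$ \emph{admissible} if it has the following two properties. First, $f(t,\mu)\to+\infty$ as $\Mp(\mu)\to+\infty$, uniformly in $t$. Second, for each bounded set $B$ there are $C_B>0$ and an integrable $k_B\ge0$ such that
\[
|f(t,\mu)-f(s,\nu)|\le C_BW_p(\mu,\nu)+\int_s^tk_B(\sigma)\dd\sigma\qquad\text{for all }s\le t\text{ and }\mu,\nu\in B.
\]
By \eqref{eq:TestLip}, adding $\mu[\phi]$ with $0\le\phi\in\Tp$ preserves admissibility. The \emph{marginal} of $f$ is the function $g(t):=\inf_{\mu\in\Q(t)}f(t,\mu)$.

\begin{lemma}[Regularity of marginals]\label{lem:Marginal}
Let $\Q$ be left absolutely continuous. The marginal $g$ of an admissible function is Borel and differentiable almost everywhere, $g'$ is integrable, and $g(T)\le g(\tau)+\int_\tau^Tg'(t)\dd t$. Moreover, $\Graph(\Q)$ is a Borel set.
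\end{lemma}

\begin{proof}
As some bounded set meets every $\Q(t)$, the function $g$ is bounded. Hence there is a bounded set $B$ containing every $\nu$ such that $f(s,\nu)\le g(s)+1$ for some $s$. Let $s\le t$ and $\eps\in(0,1)$. Choose $\nu\in\Q(s)$ with $f(s,\nu)\le g(s)+\eps$, and then $\mu\in\Q(t)$ with $W_p(\mu,\nu)\le\int_s^tm_B+\eps$. Both measures lie in the $(1+\|m_B\|_{L^1})$-neighbourhood $B'$ of $B$. Letting $\eps\to0$ gives
\[
g(t)-g(s)\le\int_s^tm(\sigma)\dd\sigma,\qquad m:=C_{B'}m_B+k_{B'}.
\]
Thus $t\mapsto g(t)-\int_\tau^tm$ is nonincreasing, and the claims on $g$ follow from Lebesgue's theorem on monotone functions. Taking $f(t,\cdot)=W_p(\mu,\cdot)$ shows that $W_p(\mu;\Q(t))$ is Borel in $t$. It is continuous in $\mu$, so its zero set $\Graph(\Q)$ is Borel.
\end{proof}

\subsubsection*{Tangents and normals}

The first two objects below are those of \cite{BDF,BF24}.

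\begin{definition}[Tangents and normals to the constraints]
Let $\tau\in(0,T)$ and $\nu\in\Q(\tau)$.
\begin{itemize}
\item[$(i)$] The \emph{graphical derivative} $D\Q(\tau|\nu)$ is the set of $\xi\in L^p_\nu$ such that
\[
\liminf_{h\to0^+}\tfrac1hW_p\big((\Id+h\xi)_\sharp\nu;\Q(\tau+h)\big)=0 .
\]
\item[$(ii)$] The \emph{contingent cone} $T_{\Graph(\Q)}(\tau,\nu)$ is the set of $(\zeta,\xi)\in\R\times L^p_\nu$ for which there are $h_n\to0^+$ and $(t_n,\nu_n)\in\Graph(\Q)$ with
\[
|t_n-\tau-h_n\zeta|+W_p\big(\nu_n,(\Id+h_n\xi)_\sharp\nu\big)=o(h_n).
\]
\item[$(iii)$] The \emph{weak graphical derivative} $D^w\Q(\tau|\nu)$ is the set of $\xi\in L^p_\nu$ for which there are $h_n\to0^+$ and $\nu_n\in\Q(\tau+h_n)$ with
\begin{equation}\label{eq:Weak}
W_p(\nu_n,\nu)=O(h_n)\quad\text{and}\quad\frac{\nu_n[\phi]-\nu[\phi]}{h_n}\to\langle\nabla\phi,\xi\rangle_\nu\ \text{ for all }\phi\in\Tp.
\end{equation}
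\item[$(iv)$] The \emph{normal cone} $N_\Q(\tau,\nu)$ is the set of $(a,\phi)\in\R\times\Tp$ such that
\[
a(t-\tau)+\mu[\phi]-\nu[\phi]\le o\big(|t-\tau|+W_p(\mu,\nu)\big)
\]
as $(t,\mu)\to(\tau,\nu)$ within $\Graph(\Q)$.
\end{itemize}
\end{definition}

The lower limit in $(i)$ is $1$-Lipschitz in $\xi$ when it is finite, so $D\Q(\tau|\nu)$ is closed in $L^p_\nu$. Clearly $\{1\}\times D\Q(\tau|\nu)\subseteq T_{\Graph(\Q)}(\tau,\nu)$. Closed convex hulls of tangents are taken in $\R\times L^p_\nu$.

\begin{lemma}[Polarity]\label{lem:Polar}
If $(a,\phi)\in N_\Q(\tau,\nu)$, then $a\zeta+\langle\nabla\phi,\xi\rangle_\nu\le0$ whenever $(\zeta,\xi)$ belongs to $\{1\}\times D^w\Q(\tau|\nu)$ or to $\co T_{\Graph(\Q)}(\tau,\nu)$.
\end{lemma}

\begin{proof}
For $\xi\in D^w\Q(\tau|\nu)$, insert $(\tau+h_n,\nu_n)$ in the definition of a normal, divide by $h_n$ and use \eqref{eq:Weak}. If $(\zeta,\xi)\in T_{\Graph(\Q)}(\tau,\nu)$, the associated measures $\nu_n$ also satisfy \eqref{eq:Weak}. Indeed, $W_p(\nu_n,\nu)=O(h_n)$, and by \eqref{eq:TestLip},
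\[
\frac{\nu_n[\phi]-\nu[\phi]}{h_n}=\int\frac{\phi(x+h_n\xi(x))-\phi(x)}{h_n}\dd\nu(x)+o(1),
\]
where the integrand is dominated by $\|\phi\|_*(\omega+|\xi|)^{p-1}|\xi|$ for $h_n\le1$. The same argument therefore applies with $(t_n,\nu_n)$. The inequality passes to the closed convex hull because its left-hand side is linear and continuous in $(\zeta,\xi)$.
\end{proof}

\subsection{Continuity equations}

Let $M\in L^1([0,T],\R_+)$ and $\mu(\cdot)\in C^0([\tau,T],\Pp)$. Let $v$ be a Borel field such that $|v(t,x)|\le M(t)(1+|x|+\Mp(\mu(t)))$ for almost every $t$ and $\mu(t)$-almost every $x$. The continuity equation $\partial_t\mu+\Div_x(v\mu)=0$ holds in the sense of distributions if and only if
\begin{equation}\label{eq:CE}
\mu(t)[\phi]-\mu(s)[\phi]=\int_s^t\langle\nabla\phi,v(\sigma)\rangle_{\mu(\sigma)}\dd\sigma
\end{equation}
for all $s\le t$ and $\phi\in C_c^\infty(\R^d)$, see \cite[Section 8.1]{AGS}. In that case, the superposition principle \cite[Theorem 3.4]{AC} provides a probability measure $\eta$ on $C^0([\tau,T],\R^d)$, concentrated on absolutely continuous solutions of $\dot\gamma(t)=v(t,\gamma(t))$, under which $\gamma(t)$ has law $\mu(t)$ for every $t$.

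\begin{lemma}[A priori estimates]\label{lem:Apriori}
In this situation, \eqref{eq:CE} holds for all $\phi\in\Tp$. Moreover, there is $c>0$, depending only on upper bounds for $\Mp(\mu(\tau))$ and $\|M\|_{L^1}$, such that
\[
W_p(\mu(\tau),\mu(t))\le c\int_\tau^tM(s)\dd s\qquad\text{and}\qquad|\gamma(t)-\gamma(\tau)|\le c\,(1+|\gamma(\tau)|)\int_\tau^tM(s)\dd s
\]
for $\eta$-almost every $\gamma$ and all $t\in[\tau,T]$.
\end{lemma}

\begin{proof}
The first claim follows from the chain rule along $\gamma$ and Fubini's theorem. By Minkowski's inequality,
\[
\Mp(\mu(t))-\Mp(\mu(\tau))\le W_p(\mu(\tau),\mu(t))\le\|\gamma(t)-\gamma(\tau)\|_{L^p(\eta)}\le\int_\tau^tM(s)\big(1+2\Mp(\mu(s))\big)\dd s.
\]
Gr\"onwall's lemma bounds $\Mp(\mu(t))$, which gives the first estimate. The second follows by applying it again to $|\dot\gamma|\le M(1+|\gamma|+\Mp(\mu))$.
\end{proof}

\section{Viability in the case of Borel fields}\label{sec:Borel}

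In this section, each $(t,\mu)\in[0,T]\times\Pp$ is assigned a set $\V(t,\mu)\subseteq L^p_\mu$, with support function
\[
H(t,\mu,\xi):=\sup_{v\in\V(t,\mu)}\langle\xi,v\rangle_\mu .
\]

\begin{hypB}\hfill
\begin{itemize}
\item[$(i)$] The sets $\V(t,\mu)$ are nonempty, closed and convex.
\item[$(ii)$] There is $M\in L^1([0,T],\R_+)$ such that, for almost every $t$, all $\mu$ and all $v\in\V(t,\mu)$,
\begin{equation}\label{eq:Growth}
|v(x)|\le M(t)\big(1+|x|+\Mp(\mu)\big)\qquad\text{for $\mu$-almost every }x.
\end{equation}
\item[$(iii)$] The functions $H(\cdot,\cdot,\xi)$ with $\xi\in C_c^0(\R^d,\R^d)$ are jointly measurable. For almost every $t$, they are upper semicontinuous in $\mu$.
\end{itemize}
\end{hypB}

A curve $\mu(\cdot)\in C^0([\tau,T],\Pp)$ is a \emph{solution for $\V$} if it solves the continuity equation with a Borel field such that $v(t,\cdot)\in\V(t,\mu(t))$ for almost every $t$. The map $\Q$ is \emph{viable} if, for every $(\tau,\mu_\tau)\in\Graph(\Q)$, some solution satisfies $\mu(\tau)=\mu_\tau$ and $\mu(t)\in\Q(t)$ for all $t\in[\tau,T]$.

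\begin{theorem}[Viability for Borel fields]\label{thm:Borel}
Assume Hypotheses \textnormal{(B)}, and let $\Q:[0,T]\rightrightarrows\Pp$ have nonempty closed images. The following are equivalent.
\begin{itemize}
\item[$(a)$] $\Q$ is viable for $\V$.
\item[$(b)$] $\Q$ is left absolutely continuous, and $\V(\tau,\nu)\cap D^w\Q(\tau|\nu)\ne\emptyset$ for almost every $\tau$ and all $\nu\in\Q(\tau)$.
\item[$(c)$] $\Q$ is left absolutely continuous, and for almost every $\tau$ and all $\nu\in\Q(\tau)$,
\begin{equation}\label{eq:Normal}
a\le H(\tau,\nu,-\nabla\phi)\qquad\text{for every }(a,\phi)\in N_\Q(\tau,\nu).
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}[Mean-field differential inclusions]\label{rmk:MF}
Let $F(t,x,\mu)\subseteq\R^d$ be nonempty compact convex sets obeying the bound in \eqref{eq:Growth}. Suppose that $F$ is upper semicontinuous in $(x,\mu)$ and has a jointly measurable support function. Let $\V(t,\mu)$ consist of the fields such that $v(x)\in F(t,x,\mu)$ for $\mu$-almost every $x$. Then
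\[
H(t,\mu,\xi)=\int\max_{w\in F(t,x,\mu)}\langle\xi(x),w\rangle\dd\mu(x).
\]
For $\xi\in C^0_c(\R^d,\R^d)$, the integrand is jointly measurable. For fixed $t$, it is upper semicontinuous in $(x,\mu)$, and bounded when $\mu$ stays bounded. Hypotheses (B) thus hold by the portmanteau theorem.
\end{remark}

After enlarging $M$ and setting $\V=\{0\}$ on a negligible set of times, we may assume that $M$ is Borel with values in $[1,+\infty)$ and that (B) holds at every time. We have $1+|x|\le2\omega$, as well as $\Mp(\mu)\mu[\omega^{p-1}]\le\mu[\psi_0]$ and $2+\Mp(\mu)\le3\mu[\psi_0]$. By \eqref{eq:Growth} and \eqref{eq:Tail}, it follows that
\begin{equation}\label{eq:Rates}
|\langle\nabla\phi,v\rangle_\mu|\le3\|\phi\|_*M(t)\,\mu[\psi_0],\qquad|\langle\nabla\psi_{j+1},v\rangle_\mu|\le3c_0M(t)\,\mu[\psi_0]\,\mu[\psi_j]
\end{equation}
for all $v\in\V(t,\mu)$, $\phi\in\Tp$ and $j\ge0$. In terms of the finite measure $\kappa_{t,\mu}:=M(t)(1+|\cdot|+\Mp(\mu))\,\mu$, we also have
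\begin{equation}\label{eq:HLip}
|H(t,\mu,\xi)-H(t,\mu,\xi')|\le\|\xi-\xi'\|_{L^1(\kappa_{t,\mu})}.
\end{equation}
Truncating $\nabla\phi$, we deduce that $H(\cdot,\cdot,\nabla\phi)$ is jointly measurable for every $\phi\in\Tp$.

The proof of Theorem \ref{thm:Borel} is given in Section \ref{ssec:ProofBorel}, after three preparatory subsections.

\subsection{A scalar description of solutions}

\begin{lemma}[Testing admissibility of a velocity]\label{lem:Separation}
If $v\in L^p_\mu$ satisfies \eqref{eq:Growth} and $\langle\xi_k,v\rangle_\mu\le H(t,\mu,\xi_k)$ for all $k$, then $v\in\V(t,\mu)$.
\end{lemma}

\begin{proof}
By \eqref{eq:Growth}, \eqref{eq:HLip} and density, the inequality extends to all $\xi\in L^1(\R^d,\R^d;\kappa_{t,\mu})$. This space contains the dual of $L^p_\mu$ by H\"older's inequality. Hence $v$ cannot be strictly separated from the closed convex set $\V(t,\mu)$.
\end{proof}

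\begin{lemma}[Solutions through inequalities]\label{lem:Scalar}
A curve $\mu(\cdot)\in C^0([\tau,T],\Pp)$ is a solution for $\V$ provided that, for all $s\le t$ and $\phi\in C_c^\infty(\R^d)$,
\begin{equation}\label{eq:Scalar}
\mu(t)[\phi]-\mu(s)[\phi]\le\int_s^tH(\sigma,\mu(\sigma),\nabla\phi)\dd\sigma .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the vector space of maps $\xi:[\tau,T)\to C_c^0(\R^d,\R^d)$ that are constant on the intervals $[t_{i-1},t_i)$ of some finite partition. The functional $P(\xi):=\int_\tau^TH(t,\mu(t),\xi(t))\dd t$ is sublinear on $\mathcal E$. On the subspace of maps whose values are gradients of functions $\varphi_i\in C_c^\infty(\R^d)$, set
\[
\Lambda\Big(\sum_i\mathbf 1_{[t_{i-1},t_i)}\nabla\varphi_i\Big):=\sum_i\big(\mu(t_i)[\varphi_i]-\mu(t_{i-1})[\varphi_i]\big).
\]
Each $\varphi_i$ is determined by its gradient, and the sum is unchanged when the partition is refined. So $\Lambda$ is well defined and linear, and $\Lambda\le P$ by \eqref{eq:Scalar}. The Hahn--Banach theorem extends $\Lambda$ to $\mathcal E$ with $\Lambda\le P$.

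By \eqref{eq:HLip}, we get $|\Lambda(\xi)|\le\|\xi\|_{L^1(\kappa)}$ for the finite measure $\dd\kappa:=\dd\kappa_{t,\mu(t)}(x)\dd t$. The duality between $L^1(\kappa)$ and $L^\infty(\kappa)$ then yields a Borel field $v$ such that
\[
|v(t,x)|\le M(t)\big(1+|x|+\Mp(\mu(t))\big)\qquad\text{and}\qquad\Lambda(\xi)=\int_\tau^T\langle\xi(t),v(t)\rangle_{\mu(t)}\dd t\quad\text{on }\mathcal E.
\]
The choice $\xi=\mathbf 1_{[s,t)}\nabla\phi$ gives \eqref{eq:CE}. The choice $\xi=\mathbf 1_{[s,t)}\xi_k$ in $\Lambda\le P$ gives, after differentiation, $\langle\xi_k,v(t)\rangle_{\mu(t)}\le H(t,\mu(t),\xi_k)$ for almost every $t$ and all $k$. We conclude by Lemma \ref{lem:Separation}.
\end{proof}

\subsection{A variational principle}

Bounded closed subsets of $\Pp$ need not be compact, so marginals need not be attained. A small penalisation of the tails restores attainment at almost every time.

\begin{lemma}[Attainment after a linear perturbation]\label{lem:VP}
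Let $\Q$ be left absolutely continuous, $f$ be admissible and $\delta\in(0,1]$. There is $\theta\in\Tp$ with $0\le\theta\le\delta\psi_0$ and $\|\theta\|_*\le c_0\delta$ such that, for almost every $t\in[\tau,T]$, the function $\mu\mapsto f(t,\mu)+\mu[\theta]$ attains its minimum over $\Q(t)$.
\end{lemma}

\begin{proof}
We choose integers $n_1<n_2<\cdots$ inductively. Given $j\ge1$ and $n_1,\dots,n_{j-1}$, let
\[
f_j(t,\mu):=f(t,\mu)+\delta\sum_{1\le i<j}2^{-i}\mu[\psi_{n_i}].
\]
Denote by $g_j$ and $g_{j,n}$ the marginals of $f_j$ and of $f_j+\mu[\psi_n]$, which are Borel by Lemma \ref{lem:Marginal}. Since $\mu[\psi_n]$ decreases to $0$ for each $\mu$, the functions $g_{j,n}$ decrease pointwise to $g_j$. We may thus pick $n_j$, larger than the previous integers, such that
\begin{equation}\label{eq:VPChoice}
g_{j,n_j}(t)\le g_j(t)+4^{-j}
\end{equation}
outside a set of times of measure at most $2^{-j}$.

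Set $\theta:=\delta\sum_{j\ge1}2^{-j}\psi_{n_j}$. The sum is locally finite, and the stated bounds follow from \eqref{eq:Tail}. Let $f_\infty:=f+\mu[\theta]$, with marginal $g_\infty$. As the tail functions decrease,
\begin{equation}\label{eq:VPSandwich}
f_j(t,\mu)+\delta2^{-j}\mu[\psi_{n_j}]\le f_\infty(t,\mu)\le f_j(t,\mu)+\mu[\psi_{n_j}].
\end{equation}
By the Borel--Cantelli lemma, almost every $t$ satisfies \eqref{eq:VPChoice} for all large $j$. For such $t$ and $j$, the right inequality in \eqref{eq:VPSandwich} gives $g_\infty(t)\le g_j(t)+4^{-j}$. If $(\nu_l)\subseteq\Q(t)$ is a minimising sequence for $f_\infty(t,\cdot)$, the left inequality then gives
\[
\limsup_{l\to+\infty}\nu_l[\psi_{n_j}]\le\delta^{-1}2^j\big(g_\infty(t)-g_j(t)\big)\le\delta^{-1}2^{-j}.
\]
By Lemma \ref{lem:Conv}$(a)$, the sequence has a cluster point. It is a minimiser because $\Q(t)$ is closed and $f_\infty(t,\cdot)$ is continuous.
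\end{proof}

\subsection{A family of approximate solutions}

In this subsection, we assume statement $(c)$ of Theorem \ref{thm:Borel}, and fix $\tau\in[0,T)$, $\mu_\tau\in\Q(\tau)$ and $n\in\N$. The letter $C$ denotes constants that may depend on these data, but not on the parameter $\delta$ introduced below. Consider the vectors of $\R^{n+1}$
\[
\iota(\nu):=\big(\nu[\phi_k]\big)_{0\le k\le n},\qquad J(\nu,v):=\big(\langle\nabla\phi_k,v\rangle_\nu\big)_{0\le k\le n},
\]
and write $\phi_q:=\sum_{k\le n}q_k\phi_k$ for $q\in\R^{n+1}$. Since $|\iota(\nu)|\ge\nu[\psi_0]$, estimate \eqref{eq:Rates} provides a constant multiple $K\ge M$ of $M$ such that $|J(\nu,v)|\le K(t)|\iota(\nu)|$ for $v\in\V(t,\nu)$. Define
\[
L(t,y,w):=\inf\Big\{K(t)|y-\iota(\nu)|+|w-J(\nu,v)|\ :\ \nu\in\Q(t),\ v\in\V(t,\nu)\Big\}.
\]
By convexity of $\V(t,\nu)$,
\[
\inf_{v\in\V(t,\nu)}|w-J(\nu,v)|=\sup\Big\{\langle q,w\rangle-H(t,\nu,\nabla\phi_q)\ :\ q\in\mathbb Q^{n+1},\ |q|\le1\Big\},
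\]
which is jointly measurable in $(t,\nu)$. As $\Graph(\Q)$ is Borel, $L$ is measurable in $t$ by Theorem \ref{thm:Selection}. The triangle inequality, the bound on $J$ and the existence of a bounded set meeting every $\Q(t)$ give
\begin{gather}
|L(t,y,w)-L(t,y',w')|\le K(t)|y-y'|+|w-w'|,\label{eq:L1}\\
|w|-K(t)|y|\le L(t,y,w)\le|w|+CK(t)(1+|y|).\label{eq:L2}
\end{gather}
For $t\in[\tau,T]$ and $\gamma\in\AC([\tau,t],\R^{n+1})$, introduce the cost and the value function
\[
\mathcal A_t(\gamma):=|\gamma(\tau)-\iota(\mu_\tau)|+\int_\tau^tL(s,\gamma(s),\dot\gamma(s))\dd s,\qquad u(t,y):=\inf\big\{\mathcal A_t(\gamma):\gamma(t)=y\big\}.
\]
In particular $u(\tau,y)=|y-\iota(\mu_\tau)|$. We will show that $\mathcal A_T$ takes arbitrarily small values.

\begin{lemma}[Estimates on the value function]\label{lem:Value}
The function $u$ is $1$-Lipschitz in $y$, and for all $s\le t$,
\[
C^{-1}|y|-C\le u(t,y)\le C(1+|y|),\qquad|u(t,y)-u(s,y)|\le C(1+|y|)\int_s^tK(\sigma)\dd\sigma .
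\]
\end{lemma}

\begin{proof}
Let $t>\tau$, $0<\eps<t-\tau$ and $z\in\R^{n+1}$. Adding $\max\{0,1-(t-\cdot)/\eps\}\,z$ to a curve moves its endpoint by $z$. By \eqref{eq:L1}, this raises $\mathcal A_t$ by at most $|z|(1+\int_{t-\eps}^tK)$. Letting $\eps\to0$ proves the Lipschitz bound, which is obvious for $t=\tau$.

By \eqref{eq:L2}, every curve satisfies $|\dot\gamma|\le L(\cdot,\gamma,\dot\gamma)+K|\gamma|$. Gr\"onwall's lemma gives $\sup|\gamma|\le C(1+\mathcal A_t(\gamma))$, whence the lower bound on $u$. Constant curves give the upper bound, and extending curves by a constant gives $u(t,y)\le u(s,y)+C(1+|y|)\int_s^tK$.

Conversely, let $\gamma(t)=y$ and $\mathcal A_t(\gamma)\le u(t,y)+1$, so that $\sup|\gamma|\le C(1+|y|)$. Then
\[
u(s,y)\le u(s,\gamma(s))+\int_s^t|\dot\gamma|\le\mathcal A_s(\gamma)+\int_s^t\big(L(\cdot,\gamma,\dot\gamma)+K|\gamma|\big)\le\mathcal A_t(\gamma)+C(1+|y|)\int_s^tK .
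\]
It remains to take the infimum over $\gamma$.
\end{proof}

For $\delta\in(0,1]$, let $\rho_\delta$ be a smooth probability density on $\R^{n+1}$ supported in the ball of radius $\delta$, and set $u_\delta(t,\cdot):=u(t,\cdot)*\rho_\delta$. Then $u_\delta\ge0$ and $|u_\delta-u|\le\delta$.

\begin{lemma}[A differentiable approximate subsolution]\label{lem:Sub}
For almost every $t\in(\tau,T)$, the function $u_\delta$ is differentiable at $(t,y)$ for every $y$, and
\begin{equation}\label{eq:Sub}
\partial_tu_\delta(t,y)+\langle\nabla_yu_\delta(t,y),w\rangle\le L(t,y,w)+\delta K(t)\qquad\text{for all }y,w\in\R^{n+1}.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:Value}, each $u_\delta(\cdot,y)$ is absolutely continuous. Moreover, $\nabla_yu_\delta=u*\nabla\rho_\delta$ is jointly continuous, and for some $C_\delta>0$,
\begin{equation}\label{eq:GradTime}
|\nabla_yu_\delta(t,y)-\nabla_yu_\delta(s,y)|\le C_\delta(1+|y|)\Big|\int_s^tK\Big|.
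\end{equation}
Almost every $t$ is a Lebesgue point of $K$ and, for all rational vectors $y$ and $w$, a Lebesgue point of $L(\cdot,y,w)$ and a differentiability point of $u_\delta(\cdot,y)$. Fix such a $t$.

By \eqref{eq:GradTime}, the functions $y\mapsto(u_\delta(t+h,y)-u_\delta(t,y))/h$ are locally Lipschitz, uniformly for small $h\neq0$. They converge at rational points as $h\to0$, hence everywhere, and their limit $\partial_tu_\delta(t,\cdot)$ is continuous. Since $\nabla_yu_\delta$ is jointly continuous, $u_\delta$ is differentiable at every point $(t,y)$.

Let $y,w$ be rational, $|y'-y|\le\delta$ and $h>0$. Extending curves ending at $y'$ with constant velocity $w$ and using \eqref{eq:L1}, we get
\[
u(t+h,y'+hw)-u(t,y')\le\int_t^{t+h}\Big(L(s,y,w)+(\delta+h|w|)K(s)\Big)\dd s.
\]
Integrate against $\rho_\delta(y-y')\dd y'$, divide by $h$ and let $h\to0^+$. This proves \eqref{eq:Sub} for rational $y,w$, and the general case follows by continuity.
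\end{proof}

\begin{proposition}[Existence of approximate solutions]\label{prop:Approx}
The infimum of $\mathcal A_T$ is zero.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:Value}, estimate \eqref{eq:TestLip} and the bound $|\iota(\mu)|\ge\Mp(\mu)^p$, the function $f(t,\mu):=u_\delta(t,\iota(\mu))$ is admissible. Let $\theta$ be given by Lemma \ref{lem:VP} for the same $\delta$, and set
\[
g(t):=\inf_{\mu\in\Q(t)}\Big(u_\delta(t,\iota(\mu))+\mu[\theta]\Big).
\]
Testing with $\mu_\tau$ gives $g(\tau)\le C\delta$. Testing with a bounded set that meets every $\Q(t)$ gives $g\le C$.

For almost every $t\in(\tau,T)$, the function $g$ is differentiable at $t$, its infimum is attained at some $\nu\in\Q(t)$, and both Lemma \ref{lem:Sub} and \eqref{eq:Normal} apply at time $t$. Fix such $t$ and $\nu$. The lower bound on $u$ yields $\nu[\psi_0]\le|\iota(\nu)|\le C$. Set $b:=\partial_tu_\delta(t,\iota(\nu))$ and $q:=\nabla_yu_\delta(t,\iota(\nu))$.

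The function $(s,\mu)\mapsto u_\delta(s,\iota(\mu))+\mu[\theta]-g(s)$ is nonnegative on $\Graph(\Q)$ near $(t,\nu)$, and vanishes at that point. Since $\iota$ is locally Lipschitz, a first-order expansion gives
\[
0\le(b-g'(t))(s-t)+\mu[\phi_q+\theta]-\nu[\phi_q+\theta]+o\big(|s-t|+W_p(\mu,\nu)\big)
\]
on $\Graph(\Q)$. In other words, $(g'(t)-b,\,-\phi_q-\theta)\in N_\Q(t,\nu)$. By \eqref{eq:Normal},
\[
g'(t)\le\sup_{v\in\V(t,\nu)}\Big(b+\langle q,J(\nu,v)\rangle+\langle\nabla\theta,v\rangle_\nu\Big).
\]
For $v\in\V(t,\nu)$ we have $L(t,\iota(\nu),J(\nu,v))=0$, so that $b+\langle q,J(\nu,v)\rangle\le\delta K(t)$ by \eqref{eq:Sub}. Also, $\langle\nabla\theta,v\rangle_\nu\le C\delta M(t)$ by \eqref{eq:Rates}. Hence $g'\le C\delta K$ almost everywhere, and Lemma \ref{lem:Marginal} gives
\[
\inf\mathcal A_T=\inf_yu(T,y)\le\inf_yu_\delta(T,y)\le g(T)\le g(\tau)+\int_\tau^Tg'(t)\dd t\le C\delta .
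\]
As $C$ does not depend on $\delta$, the claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Borel}}\label{ssec:ProofBorel}

The implication $(b)\Rightarrow(c)$ follows at once from Lemma \ref{lem:Polar}.

\subsubsection*{Proof of $(a)\Rightarrow(b)$}

Applying Lemma \ref{lem:Apriori} to viable solutions issued from $\Q(s)\cap B$ gives \eqref{eq:LAC}, with $m_B$ a multiple of $M$. The functions $H_{i,k}(t):=\sup_{\mu\in O_i}H(t,\mu,\xi_k)$ are measurable by Theorem \ref{thm:Selection}, and integrable by \eqref{eq:Growth}. Let $\tau\in(0,T)$ be a Lebesgue point of $M$ and of all the $H_{i,k}$. Let $\nu\in\Q(\tau)$, and let $\mu(\cdot)$ be a viable solution issued from $(\tau,\nu)$, with field $v$.

On the space $\mathcal C$ of continuous fields $\xi$ with $\sup\omega^{1-p}|\xi|<+\infty$, consider the linear forms
\[
\Lambda_h(\xi):=\frac1h\int_\tau^{\tau+h}\langle\xi,v(s)\rangle_{\mu(s)}\dd s.
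\]
The map $s\mapsto\int|\xi|(1+|x|+\Mp(\mu(s)))\dd\mu(s)$ is continuous. Hence \eqref{eq:Growth} gives
\begin{equation}\label{eq:LambdaBound}
\limsup_{h\to0^+}|\Lambda_h(\xi)|\le\|\xi\|_{L^1(\kappa_{\tau,\nu})}\qquad\text{for all }\xi\in\mathcal C.
\end{equation}
Choose $h_n\to0^+$ such that $\Lambda_{h_n}(\xi_k)$ converges for every $k$. Applying \eqref{eq:LambdaBound} to $\xi-\xi_k$ and using density, we see that $\Lambda_{h_n}(\xi)$ converges for every $\xi\in\mathcal C$. By \eqref{eq:LambdaBound} and duality, the limit equals $\langle\xi,w\rangle_\nu$ for a field $w$ satisfying \eqref{eq:Growth} at $(\tau,\nu)$.

If $\nu\in O_i$, then $\mu(s)\in O_i$ for $s$ near $\tau$, so $\langle\xi_k,w\rangle_\nu\le H_{i,k}(\tau)$. By upper semicontinuity, the infimum of $H_{i,k}(\tau)$ over these $i$ is $H(\tau,\nu,\xi_k)$. Thus $w\in\V(\tau,\nu)$ by Lemma \ref{lem:Separation}. Finally, Lemma \ref{lem:Apriori} shows that the measures $\nu_n:=\mu(\tau+h_n)\in\Q(\tau+h_n)$ satisfy $W_p(\nu_n,\nu)=O(h_n)$ and $\nu_n[\phi]-\nu[\phi]=h_n\Lambda_{h_n}(\nabla\phi)$ for $\phi\in\Tp$. Hence $w\in D^w\Q(\tau|\nu)$.\qed

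\subsubsection*{Proof of $(c)\Rightarrow(a)$}

Fix $\tau<T$ and $\mu_\tau\in\Q(\tau)$. We let the number of test functions grow in Step 1, rule out a loss of moment at infinity in Step 2, and identify the limit with a viable solution in Steps 3 and 4.

\medskip

\noindent\textbf{Step 1.} (Convergence of the coordinates). By Proposition \ref{prop:Approx}, for each $n$ there is a curve $\gamma^n=(\gamma^n_0,\dots,\gamma^n_n)$ of cost at most $2^{-n}$. Writing $L_n$ for the corresponding integrand, set
\[
e_n(t):=L_n(t,\gamma^n(t),\dot\gamma^n(t))+2^{-n}\qquad\text{and}\qquad e:=\sum_ne_n\in L^1([\tau,T]).
\]
Let $S$ be the full-measure set of times at which all the $\gamma^n$ are differentiable and $e$ is finite. Then $e_n\to0$ on $S$. For $t\in S$, choose $\nu_n(t)\in\Q(t)$ and $v_n(t)\in\V(t,\nu_n(t))$ such that, for all $k\le n$,
\begin{equation}\label{eq:Near}
M(t)\big|\gamma^n_k(t)-\nu_n(t)[\phi_k]\big|+\big|\dot\gamma^n_k(t)-\langle\nabla\phi_k,v_n(t)\rangle_{\nu_n(t)}\big|\le e_n(t).
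\end{equation}
These choices are only used at fixed times, and need not be measurable in $t$. By \eqref{eq:Rates} and \eqref{eq:Near},
\begin{equation}\label{eq:Dom}
|\dot\gamma^n_k|\le(1+3\|\phi_k\|_*)\,e+3\|\phi_k\|_*M|\gamma^n_0|\qquad\text{on }S.
\end{equation}
Moreover, $|\gamma^n_k(\tau)-\mu_\tau[\phi_k]|\le2^{-n}$. Gr\"onwall's lemma for $k=0$ gives $\sup_{n,t}|\gamma^n_0(t)|=:c_1<+\infty$. Thus, for each $k$, \eqref{eq:Dom} bounds $|\dot\gamma^n_k|$ by an integrable function independent of $n$. By the Ascoli--Arzel\`a theorem and a diagonal extraction, we may assume that each $\gamma^n_k$ converges uniformly to a continuous function $y_k$, with $y_k(\tau)=\mu_\tau[\phi_k]$. From \eqref{eq:Near} and the reverse Fatou lemma, we obtain
\begin{gather}
\nu_n(t)[\phi_k]\to y_k(t)\qquad\text{for all }t\in S,\label{eq:CoordConv}\\
y_k(t)-y_k(s)\le\int_s^t\limsup_n\dot\gamma^n_k(\sigma)\dd\sigma\qquad\text{for all }s\le t.\label{eq:Fatou}
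\end{gather}

\medskip

\noindent\textbf{Step 2.} (The tails vanish). Let $z_j:=y_{2j}$ be the coordinate associated with $\psi_j$. By \eqref{eq:CoordConv}, we have $0\le z_{j+1}\le z_j\le c_1$ on $S$, hence everywhere by continuity. The second estimate in \eqref{eq:Rates}, with \eqref{eq:Near} and \eqref{eq:CoordConv}, gives $\limsup_n\dot\gamma^n_{2j+2}\le3c_0c_1Mz_j$ on $S$. By \eqref{eq:Fatou},
\[
z_{j+1}(t)\le\mu_\tau[\psi_{j+1}]+3c_0c_1\int_\tau^tM(s)z_j(s)\dd s.
\]
The bounded function $z:=\lim_jz_j$ therefore satisfies $0\le z(t)\le3c_0c_1\int_\tau^tMz$. By Gr\"onwall's lemma,
\begin{equation}\label{eq:NoTail}
\lim_{j\to+\infty}y_{2j}(t)=0\qquad\text{for all }t\in[\tau,T].
\end{equation}

\medskip

\noindent\textbf{Step 3.} (A continuous curve within the constraints). Let $t\in S$. By \eqref{eq:CoordConv}, \eqref{eq:NoTail} and Lemma \ref{lem:Conv}$(b)$, the measures $\nu_n(t)$ converge to the unique $\mu(t)\in\Pp$ such that
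\begin{equation}\label{eq:Rep}
\mu(t)[\phi_k]=y_k(t)\qquad\text{for all }k.
\end{equation}
As $\Q(t)$ is closed, $\mu(t)\in\Q(t)$. Now suppose that \eqref{eq:Rep} is solvable at times $t_l\to t$. The $y_k$ being continuous, the same lemma shows that it is solvable at $t$ and that $\mu(t_l)\to\mu(t)$. Since $S$ is dense, \eqref{eq:Rep} defines a continuous curve on $[\tau,T]$, and $\mu(\tau)=\mu_\tau$.

Given $t\in(\tau,T]$, take $t_l\in S$ increasing to $t$, and let $B$ be the range of the curve. By \eqref{eq:LAC}, $W_p(\mu(t_l);\Q(t))\le\int_{t_l}^tm_B\to0$. Hence $\mu(t)\in\Q(t)$.

\medskip

\noindent\textbf{Step 4.} (The curve is a solution). Let $k$ be odd, so that $\nabla\phi_k$ has compact support. For $t\in S$, estimate \eqref{eq:Near} and Hypothesis (B)-$(iii)$ give
\[
\limsup_n\dot\gamma^n_k(t)\le\limsup_nH(t,\nu_n(t),\nabla\phi_k)\le H(t,\mu(t),\nabla\phi_k).
\]
Together with \eqref{eq:Fatou} and \eqref{eq:Rep}, this is \eqref{eq:Scalar} for $\phi=\phi_k$. It extends to all $\phi\in C_c^\infty(\R^d)$ by density and \eqref{eq:HLip}. Lemma \ref{lem:Scalar} shows that $\mu(\cdot)$ is a solution.\qed

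\section{Viability in the case of continuous fields}\label{sec:Cont}

We now consider a map $V:[0,T]\times\Pp\rightrightarrows\Cz$, and write $V(t,O):=\bigcup_{\mu\in O}V(t,\mu)$ for $O\subseteq\Pp$. A curve $\mu(\cdot)\in C^0([\tau,T],\Pp)$ \emph{solves} \eqref{eq:CI} if it solves the continuity equation driven by a measurable map $t\mapsto v(t)\in\Cz$ with $v(t)\in V(t,\mu(t))$ almost everywhere. Viability is defined accordingly.

\begin{hypC}
The map $V(\cdot,\mu)$ is measurable for each $\mu$, and there is $M\in L^1([0,T],\R_+)$ such that the following hold for almost every $t$.
\begin{itemize}
\item[$(i)$] The images of $V(t,\cdot)$ are nonempty, compact and convex.
\item[$(ii)$] $|v(x)|\le M(t)(1+|x|+\Mp(\mu))$ for all $\mu\in\Pp$, $v\in V(t,\mu)$ and $x\in\R^d$.
\item[$(iii)$] The map $V(t,\cdot)$ is upper semicontinuous.
\end{itemize}
\end{hypC}

As before, we may assume that these properties hold at every time. For $\tau\in(0,T)$, $\nu\in\Pp$ and $r>0$, set
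\[
\mathcal I_r(\tau,\nu):=\Liminf_{h\to0^+}\frac1h\int_\tau^{\tau+h}V\big(s,\B(\nu,r)\big)\dd s\qquad\text{and}\qquad V^\circ(\tau,\nu):=\bigcap_{r>0}\mathcal I_r(\tau,\nu).
\]

\begin{theorem}[Viability for continuous fields]\label{thm:Cont}
Assume Hypotheses \textnormal{(C)}, and let $\Q:[0,T]\rightrightarrows\Pp$ have nonempty closed images. If $\Q$ is viable for \eqref{eq:CI}, it is left absolutely continuous. If $\Q$ is left absolutely continuous, the following are equivalent, where $(b)$--$(e)$ are required for almost every $\tau$ and all $\nu\in\Q(\tau)$.
\begin{itemize}
\item[$(a)$] $\Q$ is viable for \eqref{eq:CI}.
\item[$(b)$] $D\Q(\tau|\nu)\cap\mathcal I_r(\tau,\nu)\neq\emptyset$ for each $r>0$.
\item[$(c)$] $D\Q(\tau|\nu)\cap V^\circ(\tau,\nu)\neq\emptyset$.
\item[$(d)$] $\big(\{1\}\times V^\circ(\tau,\nu)\big)\cap\co T_{\Graph(\Q)}(\tau,\nu)\neq\emptyset$.
\item[$(e)$] $a+\inf_{v\in V^\circ(\tau,\nu)}\langle\nabla\phi,v\rangle_\nu\le0$ for every $(a,\phi)\in N_\Q(\tau,\nu)$.
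\end{itemize}
Moreover, for almost every $\tau$ and all $\nu\in\Pp$, the set $V^\circ(\tau,\nu)$ is a nonempty compact convex subset of $V(\tau,\nu)$, and it equals $V(\tau,\nu)$ if the graph of $V$ is jointly measurable.
\end{theorem}

\begin{remark}[Carath\'eodory and autonomous dynamics]
Suppose that $V(t,\cdot)$ is continuous for almost every $t$. The $\mathsf d_{cc}$-distance from $v$ to $V(t,\mu)$ is then measurable in $t$ and continuous in $(\mu,v)$, so the graph of $V$ is jointly measurable, up to a negligible set of times. The same is true if $V$ is upper semicontinuous and independent of time, as its graph is then closed. In both cases $V^\circ$ may be replaced by $V$. In particular, for left absolutely continuous $\Q$, conditions \eqref{eq:Pointwise} and \eqref{eq:Integral} are equivalent.
\end{remark}

\begin{remark}[Comparison with the hypotheses of \cite{BDF}]
In \cite{BDF}, the images of $V$ are closed and their elements satisfy $\mathrm{Lip}(v)\le M(t)$, which implies compactness by the Ascoli--Arzel\`a theorem. Compactness only requires each set $V(t,\mu)$ to be locally equicontinuous, with a modulus that may depend on $(t,\mu)$ in any way. Closedness of the constraints is also strictly weaker than proximality: the set $\{(1-\frac1n)\delta_0+\frac1n\delta_{n+1}\}_{n\ge1}$ is closed in $\mathcal P_1(\R)$ and has no point nearest to $\delta_0$.
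\end{remark}

Since $V$ need not be jointly measurable, Theorem \ref{thm:Borel} does not apply directly. We first construct a jointly measurable submap $\widehat V$ with the same solutions, and identify it with $V^\circ$.

\subsection{The effective velocities}

Let $\mathcal S_i$ be the set of measurable maps $v:[0,T]\to\Cz$ with $v(t)\in V(t,O_i)$ for all $t$. It is nonempty, because $V(\cdot,\mu)$ has a measurable selection for $\mu\in O_i$. For each $U$ in a countable base of $\Cz$, choose countably many $v\in\mathcal S_i$ such that the union of the sets $v^{-1}(U)$ has the largest possible measure. For any other $v\in\mathcal S_i$, the set $v^{-1}(U)$ is then contained in this union up to a negligible set.

Collect the maps chosen for all $U$, together with those chosen for all $j$ such that $O_j\subseteq O_i$, into a sequence $(v_{i,k})_k\subseteq\mathcal S_i$. A measurable selection over a measurable set $A\subseteq[0,T]$ can be extended to an element of $\mathcal S_i$. Hence, for every measurable $v:A\to\Cz$,
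\begin{equation}\label{eq:Essential}
v(t)\in V(t,O_i)\ \text{ a.e. on }A\quad\Longrightarrow\quad v(t)\in\overline{\{v_{i,k}(t)\}_k}\ \text{ a.e. on }A.
\end{equation}
Define
\[
C_i(t):=\co\{v_{i,k}(t)\}_k\qquad\text{and}\qquad\widehat V(t,\mu):=\bigcap_{i\,:\,\mu\in O_i}C_i(t).
\]
By construction, $C_j(t)\subseteq C_i(t)$ whenever $O_j\subseteq O_i$.

\begin{proposition}[Properties of the effective velocities]\label{prop:Effective}\hfill
\begin{itemize}
\item[$(a)$] Each $\widehat V(t,\mu)$ is a nonempty compact convex subset of $V(t,\mu)$, and
\begin{equation}\label{eq:Shrink}
\inf_{i\,:\,\mu\in O_i}\ \sup_{w\in C_i(t)}\mathsf d_R\big(w;\widehat V(t,\mu)\big)=0\qquad\text{for all }R.
\end{equation}
In particular, $\widehat V(t,\cdot)$ is upper semicontinuous.
\item[$(b)$] If $\mu(\cdot)$ and $v(\cdot)$ are measurable on a subinterval of $[0,T]$ and $v(t)\in V(t,\mu(t))$ almost everywhere, then $v(t)\in\widehat V(t,\mu(t))$ almost everywhere.
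\item[$(c)$] The graph of $\widehat V$ is jointly measurable. If the graph of $V$ is too, then $\widehat V(t,\cdot)=V(t,\cdot)$ for almost every $t$.
\end{itemize}
\end{proposition}

\begin{proof}
For $(a)$, let $(O_{i_n})$ be a decreasing base of neighbourhoods of $\mu$. Given $R$ and $\eps>0$, the closed convex set $\{w:\mathsf d_R(w;V(t,\mu))\le\eps\}$ contains $V(t,O_{i_n})$ for large $n$, by upper semicontinuity. It then contains $C_{i_n}(t)$. By \eqref{eq:Extract}, any sequence $w_n\in C_{i_n}(t)$ thus has a subsequence converging to a point of $V(t,\mu)$. This point lies in $\bigcap_nC_{i_n}(t)=\widehat V(t,\mu)$, as these closed sets are nested. It follows that the closed convex set $\widehat V(t,\mu)$ is nonempty, that it is contained in $V(t,\mu)$, and that \eqref{eq:Shrink} holds. Upper semicontinuity follows since $\widehat V(t,\mu')\subseteq C_i(t)$ for $\mu'\in O_i$.

For $(b)$, apply \eqref{eq:Essential} on each of the countably many sets $\{t:\mu(t)\in O_i\}$.

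For $(c)$, the $\mathsf d_{cc}$-distance from $w$ to $C_i(t)$ is a countable infimum over rational convex combinations of the $v_{i,k}(t)$, so it is jointly measurable in $(t,w)$. Hence so is
\[
\Graph(\widehat V)=\bigcap_i\big\{(t,\mu,w):\mu\notin O_i\text{ or }w\in C_i(t)\big\}.
\]
If the graph of $V$ is jointly measurable, Theorem \ref{thm:Selection} yields measurable pairs $(\mu_l(t),w_l(t))$ forming a dense subset of the graph of $V(t,\cdot)$. By $(b)$, for almost every $t$ they all belong to the graph of $\widehat V(t,\cdot)$, which is closed by $(a)$. The two graphs then coincide.
\end{proof}

\begin{proposition}[Common Lebesgue points]\label{prop:Lebesgue}
There is a full-measure set $E\subseteq(0,T)$ of Lebesgue points of $M$ such that the following hold for all $\tau\in E$ and $\nu\in\Pp$.
\begin{itemize}
\item[$(a)$] For all $R\in\N$ and $\eps>0$, there are $r,h_0>0$ such that
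\[
\frac1h\int_\tau^{\tau+h}\mathsf d_R\big(v(s);\widehat V(\tau,\nu)\big)\dd s\le\eps
\]
for every $h\in(0,h_0)$ and every measurable selection $v$ of $V(\cdot,\B(\nu,r))$ on $[\tau,\tau+h]$.
\item[$(b)$] For all $R$, one has $\sup\{\mathsf d_R(w;\widehat V(\tau,\nu)):w\in\mathcal I_r(\tau,\nu)\}\to0$ as $r\to0^+$. Moreover, $V^\circ(\tau,\nu)=\widehat V(\tau,\nu)$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\mathcal F$ be the countable family of nonempty finite subsets of a countable dense set in $\Cz$. For $F\in\mathcal F$, the function $\beta_{i,R,F}(s):=\sup_k\mathsf d_R(v_{i,k}(s);F)$ is integrable, since $O_i$ is bounded. Let $E$ be the set of common Lebesgue points of $M$, of all the $\beta_{i,R,F}$, and of all the $v_{i,k}$ for each seminorm $\|\cdot\|_R$. It has full measure by Lebesgue's differentiation theorem for Bochner integrals. Fix $\tau\in E$ and $\nu\in\Pp$.

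For $(a)$, compactness provides $F\in\mathcal F$ within Hausdorff distance $\eps/4$ of $\widehat V(\tau,\nu)$ for $\|\cdot\|_R$. By \eqref{eq:Shrink}, there is $O_i\ni\nu$ with $\beta_{i,R,F}(\tau)\le\eps/2$. Choose $r$ such that $\B(\nu,r)\subseteq O_i$. By \eqref{eq:Essential}, every selection as in the statement satisfies
\[
\mathsf d_R\big(v(s);\widehat V(\tau,\nu)\big)\le\beta_{i,R,F}(s)+\eps/4
\]
almost everywhere. As $\tau$ is a Lebesgue point of $\beta_{i,R,F}$, claim $(a)$ follows.

The first claim in $(b)$ follows from $(a)$ by Jensen's inequality for the convex function $\mathsf d_R(\cdot\,;\widehat V(\tau,\nu))$, since $\mathcal I_r(\tau,\nu)$ shrinks as $r$ decreases. With \eqref{eq:Extract}, it gives $V^\circ(\tau,\nu)\subseteq\widehat V(\tau,\nu)$.

Conversely, let $r>0$, and choose $i$ with $\nu\in O_i\subseteq\B(\nu,r)$. Consider a convex combination $w=\sum_{k\le N}\lambda_kv_{i,k}(\tau)$. Split $[\tau,\tau+h]$ into intervals of lengths $\lambda_kh$, and let $v_h:=v_{i,k}$ on the $k$-th one. This is an integrable selection of $V(\cdot,\B(\nu,r))$, and
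\[
\Big\|\frac1h\int_\tau^{\tau+h}v_h(s)\dd s-w\Big\|_R\le\sum_{k\le N}\frac1h\int_\tau^{\tau+h}\|v_{i,k}(s)-v_{i,k}(\tau)\|_R\dd s\longrightarrow0
\]
for all $R$. So $w\in\mathcal I_r(\tau,\nu)$. As this set is closed, it contains $C_i(\tau)$ and hence $\widehat V(\tau,\nu)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Cont}}

The last sentence of the theorem follows from Propositions \ref{prop:Effective} and \ref{prop:Lebesgue}, which also allow us to replace $V^\circ$ by $\widehat V$ throughout. The implications $(c)\Rightarrow(b)$ and $(c)\Rightarrow(d)$ are immediate, and $(d)\Rightarrow(e)$ follows from Lemma \ref{lem:Polar}. It remains to prove $(e)\Rightarrow(a)$, $(a)\Rightarrow(c)$ and $(b)\Rightarrow(c)$, and that viable maps are left absolutely continuous.

\medskip

\noindent\textbf{Step 1.} (Reduction to Borel fields, and $(e)\Rightarrow(a)$). Let $\V(t,\mu)$ be the set of classes in $L^p_\mu$ of elements of $\widehat V(t,\mu)$. By (C)-$(ii)$ and dominated convergence, it is a continuous image of $\widehat V(t,\mu)$. It is thus nonempty, compact and convex, and it satisfies \eqref{eq:Growth}. For $\xi\in C^0_c(\R^d,\R^d)$, property \eqref{eq:Shrink} gives
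\[
H(t,\mu,\xi)=\inf_{i\,:\,\mu\in O_i}\ \sup_k\,\langle\xi,v_{i,k}(t)\rangle_\mu ,
\]
which is jointly measurable. Let $\mu_n\to\mu$, and let $w_n\in\widehat V(t,\mu_n)$ realise $H(t,\mu_n,\xi)$. By upper semicontinuity and \eqref{eq:Extract}, every subsequence has a further one along which $w_n\to w\in\widehat V(t,\mu)$. Along it, $\langle\xi,w_n\rangle_{\mu_n}\to\langle\xi,w\rangle_\mu\le H(t,\mu,\xi)$. Hence Hypotheses (B) hold.

We claim that \eqref{eq:CI} and $\V$ have the same solutions. A measurable selection agrees almost everywhere with a Borel one, so every solution of \eqref{eq:CI} is a solution for $\V$ by Proposition \ref{prop:Effective}$(b)$. Conversely, let $\mu(\cdot)$ be a solution for $\V$ with Borel field $v$, and consider
\[
G:=\Big\{(t,w)\ :\ w\in\widehat V(t,\mu(t))\ \text{ and }\int\min\{1,|w(x)-v(t,x)|\}\dd\mu(t)(x)=0\Big\}.
\]
The integral is measurable in $t$ and continuous in $w$, so $G$ is jointly measurable by Proposition \ref{prop:Effective}$(c)$. Almost all of its sections are nonempty. Theorem \ref{thm:Selection} provides a measurable map with $w(t)\in V(t,\mu(t))$ and $w(t)\mu(t)=v(t)\mu(t)$ almost everywhere, which proves the claim.

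Theorem \ref{thm:Borel} now shows that viable maps are left absolutely continuous, and that $(e)\Rightarrow(a)$.

\medskip

\noindent\textbf{Step 2.} (Proof of $(a)\Rightarrow(c)$). Let $\tau\in E$ and $\nu\in\Q(\tau)$. Let $\mu(\cdot)$ be a viable solution issued from $(\tau,\nu)$, with selection $v$ and superposition measure $\eta$. Since $\mu(\cdot)$ is continuous, Proposition \ref{prop:Lebesgue}$(a)$ gives
\begin{equation}\label{eq:MeanDist}
\lim_{h\to0^+}\frac1h\int_\tau^{\tau+h}\mathsf d_R\big(v(s);\widehat V(\tau,\nu)\big)\dd s=0\qquad\text{for all }R.
\end{equation}
By Jensen's inequality and \eqref{eq:Extract}, there are $h_n\to0^+$ and $w\in\widehat V(\tau,\nu)$ such that the averages $\bar v_n:=\frac1{h_n}\int_\tau^{\tau+h_n}v(s)\dd s$ converge to $w$ in $\Cz$.

Let $\gamma$ be an integral curve of $v$, and take $R\ge\sup|\gamma|$. The elements of the compact set $\widehat V(\tau,\nu)$ share a nondecreasing modulus of continuity $\varpi$ on the ball of radius $R$. For $x,x'$ in this ball,
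\[
|v(s,x)-v(s,x')|\le2\,\mathsf d_R\big(v(s);\widehat V(\tau,\nu)\big)+\varpi(|x-x'|).
\]
Take $x=\gamma(s)$ and $x'=\gamma(\tau)$, average over $s\in[\tau,\tau+h_n]$, and use \eqref{eq:MeanDist}. We obtain
\[
\frac{\gamma(\tau+h_n)-\gamma(\tau)}{h_n}=\bar v_n(\gamma(\tau))+o(1)\longrightarrow w(\gamma(\tau)).
\]
By Lemma \ref{lem:Apriori}, and since $\tau$ is a Lebesgue point of $M$, these quotients are bounded $\eta$-almost everywhere by a fixed multiple of $1+|\gamma(\tau)|\in L^p(\eta)$. Dominated convergence yields
\[
W_p\big(\mu(\tau+h_n),(\Id+h_nw)_\sharp\nu\big)\le\big\|\gamma(\tau+h_n)-\gamma(\tau)-h_nw(\gamma(\tau))\big\|_{L^p(\eta)}=o(h_n).
\]
As $\mu(\tau+h_n)\in\Q(\tau+h_n)$, we conclude that $w\in D\Q(\tau|\nu)$.

\medskip

\noindent\textbf{Step 3.} (Proof of $(b)\Rightarrow(c)$). Let $\tau\in E$ be a time at which $(b)$ holds, let $\nu\in\Q(\tau)$, and pick $w_n\in D\Q(\tau|\nu)\cap\mathcal I_{1/n}(\tau,\nu)$ for $n\ge1$. By Proposition \ref{prop:Lebesgue}$(b)$ and \eqref{eq:Extract}, a subsequence converges locally uniformly to some $w\in\widehat V(\tau,\nu)$. Since $\tau$ is a Lebesgue point of $M$, we have $|w_n(x)|\le M(\tau)(2+|x|+\Mp(\nu))$. The convergence therefore also holds in $L^p_\nu$. As $D\Q(\tau|\nu)$ is closed, it contains $w$.\qed

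\appendix

\section{On the role of joint measurability}

We show that $V^\circ$ cannot be replaced by $V$ in Theorem \ref{thm:Cont} in general, even under the hypotheses of \cite[Theorem 4.2]{BDF}. The obstruction is the lack of superpositional measurability familiar from finite dimensions, compare \cite{Bo,JK}, which we transplant to Dirac masses.

\begin{proposition}[Pointwise tangency does not suffice]
There are a map $V$ satisfying Hypotheses \textnormal{(C)}, whose images consist of constant fields, and a Lipschitz map $\Q$ with proximal images, such that \eqref{eq:Pointwise} holds for all $\tau\in(0,T)$ and $\nu\in\Q(\tau)$, but $\Q$ is not viable.
\end{proposition}

\begin{proof}
Let $d=2$, let $A\subseteq[0,T]$ be non-measurable, and set
\[
\Q(t):=\{\delta_{(t,y)}:y\in\R\},\qquad V(t,\mu):=\begin{cases}\{\lambda(1,\mathbf 1_A(t)):0\le\lambda\le1\}&\text{if }\mu\in\Q(t),\\ \{0\}&\text{otherwise.}\end{cases}
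\]
The map $\Q$ is $1$-Lipschitz, and its images are proximal since they meet closed balls in compact sets. For fixed $\mu$, we have $V(t,\mu)=\{0\}$ except for at most one $t$, so $V(\cdot,\mu)$ is measurable. The map $V(t,\cdot)$ is upper semicontinuous because $\Q(t)$ is closed. Also, $(1,\mathbf 1_A(\tau))\in D\Q(\tau|\nu)\cap V(\tau,\nu)$ for all $\nu\in\Q(\tau)$.

A viable solution on $[0,T]$ would have a measurable selection of the form $\lambda(t)(1,\mathbf 1_A(t))$. Testing \eqref{eq:CE} with $\phi(x)=x_1$ gives $\lambda=1$ almost everywhere. Then $\mathbf 1_A$ would be measurable, a contradiction.
\end{proof}

\section{On the need for weak tangents}

Discontinuous fields can split mass, which a push-forward $(\Id+h\xi)_\sharp\nu$ cannot do. The following variant of an example from \cite{Av18} shows that $D^w\Q$ cannot be replaced in Theorem \ref{thm:Borel} by $D\Q$, or even by the convexified contingent cone.

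\begin{proposition}[Strong tangency is not necessary for Borel fields]
There are a map $\V$ satisfying Hypotheses \textnormal{(B)}, a viable time-independent closed set $\Q$ and a measure $\nu\in\Q$ such that $\{1\}\times\V(\tau,\nu)$ and $\co T_{\Graph(\Q)}(\tau,\nu)$ are disjoint for every $\tau\in(0,T)$.
\end{proposition}

\begin{proof}
Let $d=2$, and define $\V$ as in Remark \ref{rmk:MF} with $F\equiv\{1\}\times[-1,1]$. Let $\Q:=\{\nu_a:a\ge0\}$, where $\nu_a:=\frac12(\delta_{(a,a)}+\delta_{(a,-a)})$. This closed set is viable, since $t\mapsto\nu_{a+t-\tau}$ solves the continuity equation with field $(1,\operatorname{sign}x_2)$.

At $\nu:=\nu_0=\delta_0$, a field $\xi\in L^p_\nu$ is a vector of $\R^2$. By scaling, $W_p(\delta_{h\xi};\Q)=hW_p(\delta_\xi;\Q)$, and $\delta_\xi\in\Q$ only for $\xi=0$. Hence $\co T_{\Graph(\Q)}(\tau,\nu)\subseteq\R\times\{0\}$, whereas $0\notin\V(\tau,\nu)$.
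\end{proof}

\end{document}
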